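\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\QCSP}{\mathrm{QCSP}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bool}{\{0,1\}}
\newcommand{\sle}{\sqsubseteq}

\title{The complexity of quantified constraints on three elements:\\ a tetrachotomy without constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cA$ be a finite constraint language on a three-element domain. We prove that $\QCSP(\cA)$ is in P, NP-complete, co-NP-complete or Pspace-complete. Zhuk and Martin established this for languages that name all their elements by constants, and the general case has remained open.

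The difficulty lies with the languages whose polymorphisms have the exponentially generated powers property (EGP). We show that such a language is Pspace-hard or may be assumed to have a semilattice polymorphism. In the latter case we associate with it a set of Boolean relations, to which we apply Schaefer's theorem. Either the QCSP is co-NP-hard, or the universal player can be confined to polynomially many plays that are efficiently computable from the instance.
\end{abstract}

\section{Introduction}

The \emph{quantified constraint satisfaction problem} $\QCSP(\cA)$ asks whether a \emph{positive Horn} (pH) sentence, one built from atoms with $\forall$, $\exists$ and $\wedge$, is true in a fixed finite structure $\cA$. Without $\forall$ we have the CSP, whose classification went from two elements \cite{Schaefer} to three \cite{Bulatov3} and then to all finite domains \cite{Bulatov,ZhukCSP}. The QCSP on two elements is in P or Pspace-complete (see \cite{BBCJK}). On three elements, Zhuk and Martin \cite{ZM} found exactly four complexities, under the hypothesis that every element is named by a constant.

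For the CSP that hypothesis costs nothing, since one may pass to a core. No such reduction is known for the QCSP, and Zhuk \cite[Section 1.1]{ZhukPi2} describes the classification of all three-element languages as wide open. We settle it here.

\begin{theorem}\label{thm:main}
Let $\cA$ be any finite constraint language on a three-element domain. Then $\QCSP(\cA)$ is in P, NP-complete, co-NP-complete or Pspace-complete.
\end{theorem}

\noindent Theorem~\ref{thm:cases} describes the cases. There is a four-element language whose QCSP is DP-complete \cite{ZM}. Unless the polynomial hierarchy collapses, three is therefore the largest domain size for which the statement holds.

Our starting point is the method of Carvalho, Madelaine, Martin and Zhuk \cite{CMMZ}, which builds on Chen's work \cite{Chen}. Under the \emph{polynomially generated powers} property (PGP), a winning strategy against a small \emph{adversary}, that is, a small set of universal plays, can be interpolated to a full winning strategy. Under the opposite property, EGP, the polymorphisms preserve arbitrarily long disjunctions, and these give co-NP-hardness if they may be written succinctly in the input. For a finite language the disjunctions must be defined, and their definitions may be long.

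Our first contribution is to extract from these definitions some gates of bounded size, which compute conjunctions efficiently. This reduces the question of hardness to Schaefer's theorem. Our second contribution shows that, when no hardness results, a small adversary suffices after all, although it now depends on the instance.

\subsection{Languages without constants}

We use two outermost universal variables $z_0,z_1$ in place of the constants $0,1$. The universal player is free to give them other values, so every gadget must remain satisfiable when he does. This is a real restriction: Example~\ref{ex} gives an EGP language whose QCSP is in P but becomes co-NP-hard once constants are added.

\subsection{Related work}

The closest work is \cite{ZM}. We do not use its classification, but three ideas come from there: hardness through circuits of partial Boolean gates, elimination of alternation through a constant continuation of the play, and algorithms that compute their own adversary. For idempotent algebras, the structure described in Section~\ref{sec:egp} goes back to \cite{Chen}. Outermost universal variables replace constants in \cite{ZhukPGP,ZhukPi2}. Our reduced languages are a variant of the Q-cores of \cite{CMM}, and propagation under a semilattice operation is classical \cite{JCG}. The PGP case and the co-NP upper bound rest on theorems of Zhuk, quoted below.

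\subsection{Notation and quoted results}

A constraint language $\cA$ has a finite domain $A$ and finitely many relations. Equality is allowed in formulas, pp stands for primitive positive, and reductions are polynomial-time many-one. Operations act on tuples coordinatewise, and the argument tuples are called \emph{columns}. The clone $\Pol(\cA)$ of polymorphisms has the PGP if it generates $A^m$ from polynomially many tuples. We use the following results.

\begin{enumerate}
\item[(Q1)] Finite powers and surjective homomorphisms preserve pH sentences (see \cite{CMM}).
\item[(Q2)] A non-empty relation is pp-definable from a set of relations iff it is preserved by all polymorphisms of that set \cite{Geiger}. If every surjective polymorphism of $\cA$ preserves the finitely many relations in $\Delta$, then $\QCSP(\cA,\Delta)$ reduces to $\QCSP(\cA)$ \cite{BBCJK}.
\item[(Q3)] Quantified 3-satisfiability is Pspace-complete. So are the QCSPs of Boolean ternary not-all-equal and of $\neq$ on three elements (see \cite{BBCJK}).
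\item[(Q4)] Let $D_m$ consist of the tuples in $A^{2m}$ with $a_{2i-1}=a_{2i}$ for some $i$. If $\Pol(\cA)$ lacks the PGP, then $D_m$ does not generate $A^{2m}$ for any $m\geq|A|$ \cite[Theorems 1 and 3]{ZhukGap}.
\item[(Q5)] If $\Pol(\cA)$ has the PGP, then $\QCSP(\cA)$ is in P or NP-complete \cite{ZhukPGP}. This extends the reduction to the CSP in \cite{CMMZ} to languages without constants, and uses \cite{Bulatov,ZhukCSP}.
\item[(Q6)] If $\QCSP(\cA)$ is not Pspace-hard, then every false instance with $m$ universal variables remains false when the universal player is restricted to some $S\subseteq A^m$ of size polynomial in $m$ \cite[Section 2.1]{ZhukPi2}.
\item[(Q7)] Suppose a set of Boolean relations contains $\{0\}$ and $\{1\}$ and is preserved by none of $\wedge$, $\vee$, majority and minority. Then it has a finite subset with an NP-complete CSP \cite{Schaefer}.
\item[(Q8)] A Boolean clone that contains both constants but not $\wedge$ consists of affine functions only, or of disjunctions and constants only \cite{Post}.
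\end{enumerate}

\section{The EGP on three elements}\label{sec:egp}

From now on $|A|=3$. When the elements are named $0,1,\bot$, we call $0$ and $1$ \emph{defined}, and we order $A$ by $\bot\sle 0$ and $\bot\sle 1$. The meet in this order is $\sqcap$. The map $\neg$ exchanges $0$ and $1$ and fixes $\bot$. The symbol $\le$ is reserved for the usual order on Boolean tuples.

A coordinate $j$ \emph{dominates} an operation $p$ if $p(u)\sle u_j$ for all $u$. It \emph{anti-dominates} $p$ if $p(u)\sle\neg u_j$ for all $u$. The language $\cA$ is \emph{dominated} if each of its surjective polymorphisms has a dominating or an anti-dominating coordinate.

\subsection{Separated pairs}

\begin{proposition}\label{prop:dom}
If $\Pol(\cA)$ lacks the PGP, then either $\QCSP(\cA)$ is Pspace-complete or the elements can be named so that $\cA$ is dominated.
\end{proposition}

\begin{proof}
In this proof $p$ and $q_j$ denote surjective polymorphisms. Put $X^{p,j}=\{u_j: p(u)\in X\}$. Call a pair $\{X,Y\}$ of non-empty subsets of $A$ \emph{separated} if every $p$ has a coordinate $j$ with $X^{p,j}\cap Y^{p,j}=\emptyset$. Taking $p$ to be the identity shows that $X$ and $Y$ are then disjoint.

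Some pair of singletons is separated. Otherwise, fix a witness $p_{ab}$ to the contrary for all $a\ne b$. Let $m$ be large, and view a tuple outside $D_m$ as a list of $m$ pairs. Some pair $(a,b)$ occurs at least $r$ times, where $r$ is the arity of $p=p_{ab}$. For its $j$th occurrence, $j\le r$, choose rows $u,u'$ with $p(u)=a$, $p(u')=b$ and $u_j=u'_j$. For all other entries choose arbitrary preimages under $p$. The columns of the resulting matrix lie in $D_m$. So $D_m$ generates $A^{2m}$, contrary to (Q4).

Next, if $\{X,Y\}$ is separated, then every $p$ has a coordinate $j$ for which $\{X^{p,j},Y^{p,j}\}$ is separated. Otherwise choose a witness $q_j$ for each $j$, and form $p'=p(q_1,\dots,q_r)$ on disjoint variables. This is surjective and $X^{p',(j,k)}=(X^{p,j})^{q_j,k}$, and likewise for $Y$. So $p'$ shows that $\{X,Y\}$ is not separated.

Suppose first that some separated pair is a partition of $A$. For such a pair, $\{X^{p,j},Y^{p,j}\}$ as above is again a partition, and $p(u)\in X$ iff $u_j\in X^{p,j}$.

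If there is only one separated partition, every $p$ preserves the ternary relation ``not all in the same part''. This gives Pspace-hardness by (Q2) and (Q3). If there are two, let their singleton parts be $\{a\}$ and $\{b\}$. Then $p(u)=a$ is a condition on one coordinate of $u$, and so is $p(u)=b$. The two conditions are satisfiable and exclude each other, so they concern the same coordinate. Hence every $p$ is a permutation of one coordinate. It therefore preserves $\neq$, and we again have Pspace-hardness.

Now suppose that all separated pairs are pairs of singletons. If $\{\{a\},\{b\}\}$ and $\{\{a\},\{c\}\}$ are distinct separated pairs, every $p$ has coordinates $j,k$ such that each of $p(u)=a$ and $p(u)=b$ determines $u_j$, while $p(u)=c$ determines $u_k$. If $j\neq k$, some $u$ avoids all three determined values and $p(u)$ has no possible value. So $j=k$, and once more $p$ is a permutation of one coordinate.

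There remains the case of a unique separated pair, which we name $\{\{0\},\{1\}\}$. Every $p$ has a coordinate $j$ with $\{\{0\}^{p,j},\{1\}^{p,j}\}=\{\{0\},\{1\}\}$, and $j$ dominates or anti-dominates $p$.
\end{proof}

\subsection{Downward closed relations}

Let $\cR$ be the set of relations pp-definable from $\cA$ together with all relations that are downward closed under $\sle$. Let $\DD$ be the clone of those polymorphisms of $\cA$ that have a dominating coordinate.

\begin{lemma}\label{lem:down}
Every non-empty relation preserved by $\DD$ is in $\cR$. If $\cA$ is dominated and $\Delta\subseteq\cR$ is finite, then $\QCSP(\cA,\Delta)$ reduces to $\QCSP(\cA)$.
\end{lemma}

\begin{proof}
If $p$ has no dominating coordinate, choose for each $j$ a row $u$ with $p(u)\not\sle u_j$. Then $p$ does not preserve the downward closure of the columns of this matrix. The first claim follows by (Q2).

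For the second, we may assume that $\Delta$ consists of downward closed relations. If some surjective polymorphism has an anti-dominating coordinate, put $T^-=\neg T$ for $T\in\Delta$. Otherwise let $T^-$ be the full relation. Define $\widetilde T(z_0,z_1,\bar y)$ by
\[
\bigl((z_0,z_1)=(0,1)\to \bar y\in T\bigr)\ \wedge\ \bigl((z_0,z_1)=(1,0)\to \bar y\in T^-\bigr).
\]
Inspecting the dominating or anti-dominating column shows that all surjective polymorphisms preserve $\widetilde T$. Given an instance $\varphi$, replace each $T$ by $\widetilde T$ and quantify $z_0,z_1$ universally outermost.

At $(z_0,z_1)=(0,1)$ the new sentence says $\varphi$. At every other value it says something that follows from $\varphi$. This is clear except at $(1,0)$ when $T^-=\neg T$. In that case a surjective polymorphism with an anti-dominating coordinate is a surjective homomorphism from a power of $(\cA,\Delta)$ to $(\cA,\neg\Delta)$, and (Q1) applies. We conclude by (Q2).
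\end{proof}

\subsection{Finding a semilattice}

Call $\cA$ \emph{reduced} if $p(R,\dots,R)=R$ for each of its relations $R$ and each surjective polymorphism $p$. Replacing every $R$ by $p(R,\dots,R)\subseteq R$ gives a surjective image of a power of $\cA$, and the identity maps this image onto $\cA$. By (Q1) the QCSP is unchanged. Since tuples can be lost only finitely often, \emph{every language has the same QCSP as a reduced language on the same domain}.

\begin{proposition}\label{prop:semi}
If $\cA$ is reduced and dominated, then either $\QCSP(\cA)$ is Pspace-complete or $\sqcap$ is a polymorphism of $\cA$.
\end{proposition}

\begin{proof}
Suppose that some $p\in\DD$ takes both defined values and has two dominating coordinates, say the first two. As $p(\bot,\dots,\bot)=\bot$, it is surjective. Let $t,t'$ be tuples of a relation $R$, and write $t=p(t^1,t^2,\bar w)$ with all columns in $R$. Where $t$ and $t'$ have the same defined entry, $t^1$ and $t^2$ have that entry too, so $p(t,t',\bar w)$ agrees with $t$. Everywhere else $p(t,t',\bar w)$ is $\bot$, by domination. Thus $t\sqcap t'\in R$.

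Suppose now that there is no such operation. Let $Z=A^2\setminus\{(0,1)\}$. Consider the operations $p(x,y,\bar w)\in\DD$, with $\bar w=(w_\zeta)_{\zeta\in Z}$, that are dominated by $x$ and satisfy
\begin{equation}\label{eq:norm}
p\bigl(c,c,(\zeta_c)_{\zeta\in Z}\bigr)=c\qquad(c=0,1),
\end{equation}
where $\zeta=(\zeta_0,\zeta_1)$. The projection to $x$ is one of them. Choose one that takes a defined value on as few arguments as possible. Since $y$ does not dominate it, there are $a\in\bool$, $b\ne a$ and $\bar d$ with $p(a,b,\bar d)=a$.

\emph{Claim.} Let $q\in\DD$ be dominated by $j$, and apply it to columns each of which is $(0,1,a)$, $(0,1,b)$ or $(\zeta,d_\zeta)$ with $\zeta\in Z$. If the result is $(0,1,e)$, then $e=a$ iff column $j$ is $(0,1,a)$.

By domination, column $j$ starts with $(0,1)$, and it is $(0,1,a)$ if $e=a$. Conversely, suppose it is $(0,1,a)$. Form $q'(x,y,\bar w)$ from $q$ by putting $x$, $y$ or $w_\zeta$ in each argument, according as its column is $(0,1,a)$, $(0,1,b)$ or $(\zeta,d_\zeta)$. Both $q'$ and $p'=p(q'(x,y,\bar w),y,\bar w)$ are dominated by $x$ and satisfy \eqref{eq:norm}. Wherever $p'$ is defined, $q'$ returns $x$, and so $p$ is defined. By minimality, $p'$ is defined at $(a,b,\bar d)$. Hence $e=q'(a,b,\bar d)=a$, proving the claim.

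Encode true by $a$ and false by $b$. For each ternary Boolean clause $C$, let $\widehat C$ be generated under $\DD$ by the tuples
\[
(0,1,\bar t)\quad(\bar t\text{ encodes a solution of }C),\qquad (\zeta,d_\zeta,d_\zeta,d_\zeta)\quad(\zeta\in Z).
\]
Let $L$ be generated by $(0,1,1,a)$, $(0,1,0,b)$, $(0,1,\bot,b)$ and all $(\zeta,x,d_\zeta)$ with $\zeta\in Z$ and $x\in A$. These relations are in $\cR$.

Given a quantified 3-CNF, begin with $\forall z_0\forall z_1$. Replace $\exists v$ by $\exists y_v$. Replace $\forall v$ by $\forall x_v\exists y_v$ and add the atom $L(z_0,z_1,x_v,y_v)$. Replace each clause $C$ by $\widehat C$, applied to $z_0,z_1$ and the corresponding variables $y_v$.

If the formula is true, the existential player encodes her strategy when $(z_0,z_1)=(0,1)$, and always answers $d_\zeta$ when $(z_0,z_1)=\zeta\in Z$. Conversely, let the universal player choose $(0,1)$ and then Boolean values, and read $y_v=a$ as true and anything else as false. By the claim and domination, $L$ makes the reading of $y_v$ equal to $x_v$, and $\widehat C$ enforces $C$. So $\QCSP(\cA)$ is Pspace-hard by Lemma~\ref{lem:down}.
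\end{proof}

\section{Gates and co-NP-hardness}

Until the end of Section~\ref{sec:unb} we assume that \emph{$\cA$ is dominated and preserved by $\sqcap$}. Then $\sqcap$ preserves all of $\cR$. Let $\ell\ge2$ bound the arities of $\cA$.

\subsection{Least values}

For sentences over $\cR$, it is enough for the existential player to win against Boolean plays. This is an instance of reactive composition \cite{Chen,CMMZ}. She runs two copies of her strategy, passes $0$ and $1$ to both, passes $\bot$ as $0$ to one and as $1$ to the other, and answers with the meet of their answers.

Call $\rho(\bar x,y)\in\cR$ \emph{total} if for each Boolean $\bar a$ some $y$ satisfies $\rho(\bar a,y)$. The same then holds for all $\bar a$ over $A$, and there is a $\sle$-least such $y$, which we write $f(\bar a)$. We call $f$ the \emph{least function} of $\rho$. If $f(\bar a)$ is defined, it is the only possible value of $y$.

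The function $f$ is monotone: if $\bar a\sle\bar a'$, taking a meet shows that $\rho(\bar a,f(\bar a)\sqcap f(\bar a'))$ holds. Consequently, composing total relations gives a total relation whose least function is the composition of theirs.

Write $z$ for the pair of variables $(z_0,z_1)$. For a Boolean tuple $\bar b$, write $z_{\bar b}$ for $(z_{b_1},z_{b_2},\dots)$; at $z=(0,1)$ this has the value $\bar b$. A \emph{gate} is a function $f(0,1,\bar x)$, where $f(z,\bar x)$ is the least function of a total relation. Gates are monotone and are closed under composition. Any function obtained from a least function by substituting Boolean constants is a gate.

A \emph{fact set} is a Boolean relation $\{\bar a\in\bool^n: g(\bar a)=c\}$, where $g$ is a gate and $c\in\bool$. Let $\Lambda$ be the set of all fact sets. It contains $\{0\}$ and $\{1\}$.

\subsection{Derivations}

Let $\Phi(\bar x,\bar y)$ be a conjunction of atoms over $\cA$, $\{\bot\}$ and equality. It \emph{fails} at a Boolean play $\bar a$ if $\Phi(\bar a,\bar y)$ has no solution.

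Failure is decided in polynomial time by propagation. We keep a set of \emph{facts} $v=c$ with $c\in\bool$, starting from $\bar x=\bar a$. For an atom, consider the tuples of its relation that agree with the known facts. If there are none, we have a contradiction. Otherwise there is a least one, and we may add one of its defined entries as a new fact. If the process stops without contradiction, giving the other variables the value $\bot$ yields the least solution.

The next lemma says that some failure is explained by total relations alone.

\begin{lemma}\label{lem:der}
Suppose $\Phi$ fails at some Boolean play. Then there are a Boolean play $\bar a$ and a finite list of \emph{nodes} with the following properties. A node $w$ has a variable $v_w$ of $\Phi$, a value $c_w\in\bool$ and a total relation $\rho_w$ such that $\Phi$ implies $\rho_w(\bar x,v_w)$. Let $F_w$ be the set of Boolean plays at which the least value of $\rho_w$ is $c_w$.
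\begin{enumerate}
\item[(i)] Every $F_w$ contains $\bar a$.
\item[(ii)] Either $w$ is a \emph{leaf}, with $v_w=x_i$ and $\rho_w$ the relation $y=x_i$, or $w$ has at most $\ell$ earlier nodes as \emph{premises}, and $F_w$ contains the intersection of their sets.
\item[(iii)] There are at most $\ell$ nodes such that $\Phi$ fails throughout the intersection of their sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the conjunctions $\Psi(\bar x,\bar u)$ that map homomorphically to $\Phi$, fixing $\bar x$, and that fail somewhere. Choose one whose set of failing Boolean plays is minimal under inclusion. Let $\bar a$ be in that set, and run propagation on $\Psi$ at $\bar a$.

Each fact gives a node, and the initial facts give leaves. Suppose a fact $w$ is obtained from an atom $R$. Its premises are the facts already known at the positions of that atom. Take a copy of $R$ on fresh distinct variables, and attach at those positions fresh copies of the formulas defining the relations of the premises. At a position held by a leaf, simply use its variable $x_i$. Let $\rho_w$ be defined by quantifying all fresh variables existentially, except the one at the position of the new fact.

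This formula maps homomorphically to $\Psi$, so it can fail only where $\Psi$ does. By induction it is satisfiable at $\bar a$, because some tuple of $R$ agreed with the premises. By minimality it fails nowhere, so $\rho_w$ is total. Wherever all the premises hold, $\rho_w$ forces the value $c_w$. Take $v_w$ to be the image in $\Phi$ of the variable of the fact. This gives (i) and (ii), and the final contradiction gives (iii).
\end{proof}

\subsection{Conjunctions}

We now use the long disjunctions that domination provides. A \emph{detector} for $c\in\bool$ is a unary gate $u$ with $u(c)$ defined and $u(\neg c)=\bot$. Necessarily $u(\bot)=\bot$.

\begin{lemma}\label{lem:and}
Let $c\in\bool$.
\begin{enumerate}
\item[(i)] There is a binary gate $g_c$ that is defined at $(c,c)$ and is $\bot$ on the rest of $\{c,\bot\}^2$.
\item[(ii)] Either $c$ has a detector, or some gate agrees on Boolean inputs with $\wedge$ (if $c=1$) or with $\vee$ (if $c=0$).
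\item[(iii)] There is a binary gate that takes some defined value at $(c,c)$ and takes this value nowhere else on $A^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=\ell+1$ and let $\bar b$ consist of $N$ zeros and $N$ ones. Let $\nu$ be the relation generated by $\bool^{2N}\setminus\{\bar b,\neg\bar b\}$ under the polymorphisms of $(\cA,\{\bot\})$. A polymorphism that produces $\bar b$ takes the values $0$, $1$ and $\bot$, so it is surjective. Its dominating or anti-dominating column must then be $\bar b$ or $\neg\bar b$, which is not a generator. Thus $\bar b\notin\nu$.

Apply Lemma~\ref{lem:der} to a pp-definition of $\nu$. We get at most $\ell$ fact sets whose intersection is a non-empty subset of $\{\bar b,\neg\bar b\}$. Take a point of the intersection, and fix those $N$ of its coordinates that equal $\neg c$. This leaves at most $\ell$ gates $f_i$ of arity $N$, all defined at $\bar c=(c,\dots,c)$, such that $\bar c$ is the only Boolean point at which $f_i=f_i(\bar c)$ for all $i$.

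(i) Flipping any one coordinate of $\bar c$ changes some $f_i$. As $N>\ell$, one $f_i$ is changed by two different flips. Let $g_c$ be $f_i$ with all other arguments fixed to $c$. Then $g_c(\bot,c)$ lies below the two distinct values $g_c(c,c)$ and $g_c(\neg c,c)$, so it is $\bot$. The same holds for $g_c(c,\bot)$, and hence for $g_c(\bot,\bot)$.

(ii) By symmetry let $c=1$, and suppose there is no detector. If $f_i(\bar a)=\bot$ for a Boolean $\bar a$, then putting one variable at the zeros of $\bar a$ and the constant $1$ elsewhere would give a detector. So each $f_i$ is Boolean on Boolean inputs. The gates with this property induce a Boolean clone containing the constants. If the clone omits $\wedge$, then by (Q8) each set $\{f_i=f_i(\bar c)\}$ contains an affine hyperplane through $\bar c$. Their intersection then has at least $2^{N-\ell}=2$ points, a contradiction.

(iii) If $u$ is a detector for $c$, use $g_{u(c)}(u(y_1),u(y_2))$. Otherwise the gate from (ii) works, by monotonicity.
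\end{proof}

\begin{proposition}\label{prop:hard}
If $\Lambda$ is preserved by none of $\wedge$, $\vee$, majority and minority, then $\QCSP(\cA)$ is co-NP-hard.
\end{proposition}

\begin{proof}
By (Q7), some finite subset of $\Lambda$ has an NP-complete CSP. An instance of it is a list of conditions $g(\bar x)=c$, using finitely many gates. For each $c$, combine the conditions with right-hand side $c$ by a balanced tree of gates from Lemma~\ref{lem:and}(iii). We pad with trivial conditions as needed, and at each level we use the gate for the value sought at that level.

This gives a circuit of polynomial size with two outputs $v_0,v_1$, and values $\kappa_0,\kappa_1\in\bool$, such that a Boolean input solves the instance iff the outputs are $\kappa_0,\kappa_1$. Replace each gate by its total relation, using the common variables $z$, and add the downward closed constraint
\[
(z_0,z_1,v_0,v_1)\neq(0,1,\kappa_0,\kappa_1).
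\]
Quantify $z$ and $\bar x$ universally, and then the wires existentially.

If the instance has no solution, the least values of the wires satisfy all atoms at every Boolean play, so the sentence is true. If it has a solution, playing it with $z=(0,1)$ forces the outputs $\kappa_0,\kappa_1$, so the sentence is false. Now apply Lemma~\ref{lem:down}.
\end{proof}

\section{Studies of fact sets}

We show that majority and minority cannot preserve $\Lambda$, and that preservation by $\wedge$ has strong consequences. For $H\subseteq\bool^n$, put
\[
H^{\vee}=\{(\bar a^1,\bar a^2,\bar a^3)\in\bool^{3n}: \bar a^j\in H\text{ for some }j\}.
\]
Suppose $q\in H$ and $p\notin H$. The three rearrangements of $(q,p,p)$ show that majority does not preserve $H^\vee$, and those of $(q,q,p)$ show the same for minority. If moreover $p\le q$, then $\wedge$ does not preserve $H^\vee$.

\subsection{Signals}

A \emph{signal} is a total relation $\rho(z,\bar x,y)$ whose least function $f$ has the following property. For some $c\in\bool$, the values $f(0,1,\bar a)$ on Boolean $\bar a$ all lie in $\{c,\bot\}$, and $c$ occurs. Its \emph{support} is the set of $\bar a$ giving $c$.

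For $\zeta\in\bool^2$, let $f_\zeta$ be $f(\zeta,\cdot)$ restricted to Boolean inputs. The signal is \emph{uniform at $\zeta$} if a single $y$ satisfies $\rho(\zeta,\bar a,y)$ for all Boolean $\bar a$. This is certainly so if $f_\zeta$ is constant.

Given a signal $\rho$, take a total relation $\gamma(z,y_1,y_2,y_3,v)$, with least function $g$, such that on $\{c,\bot\}^3$ the gate $g(0,1,\cdot)$ is defined exactly at $(c,c,c)$. Two layers of gates from Lemma~\ref{lem:and}(i) provide one. Fix $\bar b$ in the support. For non-empty $I\subseteq\{1,2,3\}$, define
\[
\rho_I(z,\bar x,v):=\exists y\,\exists y'\ \rho(z,\bar x,y)\wedge\rho(z,z_{\bar b},y')\wedge\gamma(z,y_1,y_2,y_3,v),
\]
where $y_i$ stands for $y$ if $i\in I$, and for $y'$ otherwise.

Then $\rho_I$ is a signal with the same support, and it is uniform wherever $\rho$ is. Its least function at $\zeta$ is $\lambda_I\circ f_\zeta$. Here $\lambda_I(y)$ is $g(\zeta,\cdot)$ with $y$ at the positions in $I$ and $t:=f_\zeta(\zeta_{\bar b})$ at the others.

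\begin{lemma}\label{lem:sig}
Let $\rho$ be a signal and let $\zeta\in\bool^2$.
\begin{enumerate}
\item[(i)] Either the least function of some $\rho_I$ takes at most one defined value at $\zeta$, or $\Lambda$ contains $\{0\}^\vee$ or $\{1\}^\vee$.
\item[(ii)] Suppose $f_\zeta$ takes no defined value other than $d$, and let $H=f_\zeta^{-1}(d)$. Either some $\rho_I$ is uniform at $\zeta$, or $H$ is a non-empty proper subset of the cube and $H^\vee\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose each of $\lambda_{\{1\}}$, $\lambda_{\{2\}}$ and $\lambda_{\{1,2\}}$ takes both defined values. Being monotone, each permutes $\bool$. Put $h(y_1,y_2)=g(\zeta,y_1,y_2,t)$. If $t=\bot$, then $h(y_1,\bot)=0$ and $h(\bot,y_2)=1$ for suitable $y_1,y_2$, which contradicts monotonicity.

So $t$ is defined and $h$ is a gate. It takes a defined value at $(t,t)$, and the opposite value at the other three Boolean points. Hence $h$, or else $h(h,h)$, is $\wedge$ or $\vee$ on Boolean inputs. Composing this gate with itself gives $\{0\}^\vee$ or $\{1\}^\vee$ as a fact set.

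(ii) We are done if $f_\zeta$ is constant, or if some $\lambda_{\{i\}}$ is constant on $\{d,\bot\}$. So assume that every $\lambda_{\{i\}}$ maps $\bot$ to $\bot$ and $d$ to a defined value, and that $H$ is non-empty and proper. By monotonicity $e:=g(\zeta,d,d,d)$ is defined. Note that $t\in\{d,\bot\}$.

If $t=\bot$, then $g(\zeta,\cdot)$ equals $e$ on all of $\{d,\bot\}^3$ except at $(\bot,\bot,\bot)$, where it is $\bot$. Composing it with three copies of $f(\zeta,\cdot)$ shows that $H^\vee\in\Lambda$.

If $t=d$, then $g(\zeta,\cdot)$ is $\bot$ on all of $\{d,\bot\}^3$ except at $(d,d,d)$. If $\gamma(\zeta,\bot,d,d,e)$ holds, then $\rho_{\{1\}}$ is uniform at $\zeta$, with the value $e$. Otherwise consider the relation in $z,\bar x^1,\bar x^2,\bar x^3,y$ defined by
\[
\bigwedge_{j=1}^3\exists u\,\exists v\ \ \rho(z_\zeta,\bar x^j,u)\wedge\gamma(z_\zeta,z_d,u,z_d,v)\wedge\gamma(z_\zeta,y,u,z_d,v).
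\]
It is total, since $y=z_d$ always works. Let $z=(0,1)$. If no $\bar x^j$ is in $H$, then $y=u=v=\bot$ works. If $\bar x^j\in H$, the $j$th conjunct forces $u=d$ and $v=e$. It then excludes $y=\bot$, so the least value is $d$. Again $H^\vee\in\Lambda$.
\end{proof}

\begin{proposition}\label{prop:nomaj}
Neither majority nor minority preserves $\Lambda$.
\end{proposition}

\begin{proof}
Suppose one of them does. Then $\Lambda$ contains no $H^\vee$ with $H$ non-empty and proper. In particular no gate agrees with $\wedge$, so $1$ has a detector by Lemma~\ref{lem:and}(ii). This gives a signal with support $\{1\}$.

For each of the four values of $\zeta$ in turn, apply part (i) and then part (ii) of Lemma~\ref{lem:sig}. We obtain a signal $\rho(z,x,y)$ with support $\{1\}$ that is uniform at every $\zeta$. Then $\bigwedge_{j=1}^3\rho(z,x_j,y)$ is total and has $\{1\}^\vee$ as a fact set, a contradiction.
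\end{proof}

\subsection{The Horn case}

\begin{lemma}\label{lem:sand}
Suppose $\wedge$ preserves $\Lambda$. Let $\rho'\subseteq\rho$ be total relations with least functions $f'$ and $f$. If $p\le q$ are Boolean and $f'(p)=f(q)=c\in\bool$, then $f(p)=c$.
\end{lemma}

\begin{proof}
As $f(p)\sle f'(p)$, the only alternative is $f(p)=\bot$. Suppose this holds. In both relations, substitute $z_1$ at the ones of $p$, $z_0$ at the zeros of $q$, and one variable $x$ elsewhere. Let $\gamma$ be a total relation for the gate $g_c$, and define
\begin{align*}
\theta_1(z,x_1,x_2,v)&:=\exists y_1\exists y_2\ \rho(z,x_1,y_1)\wedge\rho'(z,x_2,y_2)\wedge\gamma(z,y_1,y_2,v),\\
\theta_2(z,x_1,x_2,v)&:=\exists y_1\exists y_2\ \rho'(z,x_1,y_1)\wedge\rho(z,x_2,y_2)\wedge\gamma(z,y_1,y_2,v).
\end{align*}
Both contain the total relation obtained by using $\rho'$ twice, so $\theta_1\wedge\theta_2$ is total. Let $z=(0,1)$. At $(x_1,x_2)=(1,0)$, the relation $\theta_1$ forces $v=g_c(c,c)$. At $(0,1)$, so does $\theta_2$. At $(0,0)$, both allow $v=\bot$. This gives a fact set that $\wedge$ does not preserve.
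\end{proof}

\begin{proposition}\label{prop:convex}
If $\wedge$ preserves $\Lambda$, then every $F\in\Lambda$ is convex: if $p\le q\le r$ and $p,r\in F$, then $q\in F$.
\end{proposition}

\begin{proof}
Suppose not. Identifying variables and substituting constants gives a gate $e$ with $e(0,0)=e(1,1)=c\in\bool$ and $e(1,0)\ne c$.

If $e(1,0)=\neg c$, then $e(x,0)$ or $e(1,x)$ is Boolean negation. The gate $e(\neg x_1,x_2)$ then takes the value $c$ at $(1,0)$ and $(0,1)$ but not at $(0,0)$, which is impossible. So $e(1,0)=\bot$, and $e(x,0)$ and $e(1,x)$ are detectors for $0$ and $1$.

Apply the detector for $c$ to $e(w_i,x_i)$ and to $e(x_i,w_i)$ for $i=1,2,3$. Combine the results by a balanced tree of gates from Lemma~\ref{lem:and}(i). We obtain a signal on three pairs $(w_i,x_i)$ whose support is given by $w_i=x_i$ for all $i$. Substituting $z_0$, or $z_1$, for both members of a pair leaves a signal of the same kind on the other pairs.

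We first arrange uniformity at $\zeta=(1,0)$, where $z_0$ has the value $1$ and $z_1$ has the value $0$. The sets $f_\zeta^{-1}(0)$ and $f_\zeta^{-1}(1)$ are disjoint and closed under $\wedge$. One of them, say $f_\zeta^{-1}(\neg d)$, omits the zero tuple. If it is non-empty, its least element has a $1$ in some pair, which we may take to be the first. Substitute $z_1$ for the first pair. Now $f_\zeta$ takes no defined value other than $d$. Let $H=f_\zeta^{-1}(d)\subseteq\bool^4$.
\begin{itemize}
\item If $H$ is not downward closed under $\le$, then $H^\vee\notin\Lambda$. Lemma~\ref{lem:sig}(ii) makes the signal uniform at $\zeta$. Then substitute $z_1$ for the last pair.
\item If $H$ is downward closed and contains $(1,1,0,0)$, substitute $z_1$ for the last pair. Then $f_\zeta$ is constantly $d$.
\item If $H$ is downward closed and omits $(1,1,0,0)$, substitute $z_0$ for the middle pair. Then $f_\zeta$ is constantly $\bot$.
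\end{itemize}
In each case we have a signal $\sigma(z,w,x,y)$ with support $\{w=x\}$ that is uniform at $(1,0)$. The support is not downward closed, so by Lemma~\ref{lem:sig}(ii) we may assume that $\sigma$ is also uniform at $(0,1)$.

Let $\rho(z,x,y):=\sigma(z,z_1,x,y)$ and $\rho'(z,x,y):=\rho(z,x,y)\wedge\sigma(z,z_0,x,y)$. The relation $\rho'$ is total: its two conjuncts coincide when $z_0=z_1$, and uniformity applies otherwise. At $z=(0,1)$, the least value of $\rho$ is defined for $x=1$ and is $\bot$ for $x=0$. But $\rho'$ forces that same defined value for $x=0$. This contradicts Lemma~\ref{lem:sand}.
\end{proof}

\section{Adversaries computed from the instance}

In the next two subsections we assume that $\wedge$ preserves $\Lambda$.

\subsection{The $\Pi_2$-case}

\begin{proposition}\label{prop:pi2}
Sentences $\forall\bar x\,\exists\bar y\ \Phi$ over $\cA$ can be decided in polynomial time.
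\end{proposition}

\begin{proof}
We must decide whether $\Phi$ fails at some Boolean play. Say that the fact $v=c$ \emph{holds} at a play if it is true in the least solution there.

A \emph{combination} of Boolean plays $p_1,\dots,p_k$ is the result of applying any $k$-ary Boolean function to them coordinatewise. Identify those variables of $\bar x$ on which each $p_i$ agrees. The Boolean plays of the resulting formula are exactly the combinations. If $\Phi$ fails at none of them, the resulting formula therefore defines a total relation for each variable $v$. Closure under $\wedge$ and Lemma~\ref{lem:sand} may then be applied among the combinations.

The algorithm keeps at most one \emph{record} $m(v,c)$, a Boolean play, for each fact $v=c$. Initially $m(x_i,1)$ is the $i$th unit vector, $m(x_i,0)$ is the zero vector, and there are no other records. It repeats the following steps.
\begin{enumerate}
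\item Test all combinations of at most $\ell+1$ records. Reject if $\Phi$ fails at one of them.
\item Look for a join $p$ of at most $\ell$ records and a fact $v=c$ holding at $p$, such that $m(v,c)$ does not exist or $m(v,c)\not\le p$. If there are none, accept.
\item Set $m(v,c):=p$ if it did not exist, and $m(v,c):=m(v,c)\wedge p$ otherwise.
\end{enumerate}
Each round takes polynomial time and creates or decreases a record, so the total time is polynomial. Rejection is always correct. Moreover, each fact holds at its record. Indeed, in Step 3 all combinations of $p$ and the old record have passed Step 1, so closure under $\wedge$ applies.

Suppose the algorithm accepts although $\Phi$ fails somewhere. Take $\bar a$ and the nodes from Lemma~\ref{lem:der}. We show by induction that the final record $m_w:=m(v_w,c_w)$ exists, that $m_w\le\bar a$, and that $m_w\in F_w$. This is clear for leaves, whose records never change.

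Otherwise, let $p\le\bar a$ be the join of the records of the premises of $w$. For each premise $w'$ we have $m_{w'}\le p\le\bar a$, so $p\in F_{w'}$ by Proposition~\ref{prop:convex}. Hence $p\in F_w$. As $p$ passed Step 1 and $\Phi$ implies $\rho_w(\bar x,v_w)$, the fact $v_w=c_w$ holds at $p$. Since Step 2 found nothing, $m_w$ exists and $m_w\le p$.

All combinations of $m_w$ and $p$ passed Step 1. Restricted to these, the relation defined by $\Phi$ on $(\bar x,v_w)$ is total and is contained in $\rho_w$. It has least value $c_w$ at $m_w$, while $\rho_w$ has least value $c_w$ at $p$. Lemma~\ref{lem:sand} gives $m_w\in F_w$, completing the induction.

Finally, take the join of the records of the nodes in Lemma~\ref{lem:der}(iii). By convexity it lies in all their sets, so $\Phi$ fails there. But this play passed Step 1, a contradiction.
\end{proof}

\subsection{The unbounded case}\label{sec:unb}

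\begin{proposition}\label{prop:P}
$\QCSP(\cA)$ is in P.
\end{proposition}

\begin{proof}
Let $\varphi=\exists Y_0\forall x_1\exists Y_1\cdots\forall x_n\exists Y_n\ \Phi$, where each $Y_i$ is a block of variables. With a new variable $o$, define $\Theta(o,\bar x,Y_0,\dots,Y_n)$ as
\[
\bigwedge_{i=0}^n\ \exists Y'_{i+1}\cdots\exists Y'_n\ \ \Phi(x_1,\dots,x_i,o,\dots,o;\ Y_0,\dots,Y_i,Y'_{i+1},\dots,Y'_n).
\]
By Proposition~\ref{prop:pi2}, it suffices to show that $\varphi$ is true iff $\forall o\,\forall\bar x\,\exists Y_0\cdots\exists Y_n\ \Theta$ is true. The forward direction follows by using Skolem functions for $\varphi$.

Suppose the latter sentence is true. For $y\in Y_i$, let $f_y(o,\bar x)$ be the value of $y$ in the least solution of $\Theta$. We claim that for Boolean $\bar a$,
\begin{equation}\label{eq:causal}
f_y(0,\bar a)=f_y(0,a_1,\dots,a_i,0,\dots,0).
\end{equation}
First observe that any values of $Y_0,\dots,Y_i$ that extend to a solution of $\Theta$ still do so after $x_{i+1},\dots,x_n$ are all changed to $o$. Indeed, the witnesses for the $i$th conjunct serve for all the later conjuncts.

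Let $\rho(z,x,y)$ be the projection of $\Theta$ to $y$ under the following substitution. Put $z_0$ for $o$, and $z_{a_j}$ for $x_j$ when $j\le i$. When $j>i$, put $x$ for $x_j$ if $a_j=1$, and $z_0$ if $a_j=0$. At $z=(0,1)$, the least values of $\rho$ for $x=1$ and $x=0$ are the left and right sides of \eqref{eq:causal}. By the observation, $\rho(z,x,y)$ implies $\rho(z,z_0,y)$. In particular, \eqref{eq:causal} holds if its left side is $\bot$.

Suppose the left side is a defined value $c$. For Boolean $z$, any $y$ that works for $x=\neg z_0$ works for both Boolean values of $x$. Hence $\rho'(z,x,y):=\rho(z,x,y)\wedge\rho(z,z_1,y)$ is total. At $z=(0,1)$ and $x=0$ it forces $y=c$. By Lemma~\ref{lem:sand}, so does $\rho$, which proves \eqref{eq:causal}.

Thus the $f_y(0,\cdot)$ are Skolem functions for $\varphi$ against Boolean plays, and $\varphi$ is true.
\end{proof}

\subsection{The classification}

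Every language has the same QCSP as a reduced one, and Proposition~\ref{prop:dom} applies to that reduced language. So the following implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:cases}
Let $\cA$ be a reduced constraint language on three elements.
\begin{enumerate}
\item[(i)] If $\Pol(\cA)$ has the PGP, then $\QCSP(\cA)$ is in P or NP-complete.
\item[(ii)] If $\Pol(\cA)$ lacks the PGP, and no naming of the elements makes $\cA$ both dominated and preserved by $\sqcap$, then $\QCSP(\cA)$ is Pspace-complete.
\item[(iii)] Suppose $\cA$ is dominated and preserved by $\sqcap$. If $\wedge$ or $\vee$ preserves $\Lambda$, then $\QCSP(\cA)$ is in P. Otherwise it is co-NP-complete or Pspace-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (i) is (Q5), and (ii) follows from Propositions~\ref{prop:dom} and~\ref{prop:semi}.

In (iii), tractability is Proposition~\ref{prop:P}; for $\vee$, exchange the names $0$ and $1$. If neither operation preserves $\Lambda$, then Propositions~\ref{prop:nomaj} and~\ref{prop:hard} give co-NP-hardness. Suppose the problem is not Pspace-hard. By (Q6), a false instance has a polynomial-size adversary $S$ against which the existential player loses. Write one copy of the quantifier-free part for each play in $S$, and identify the copies of an existential variable whenever the preceding universal moves agree. The result is a CSP instance with constants, which is satisfiable iff she wins against $S$. Propagation decides it in polynomial time, because $\sqcap$ is an idempotent polymorphism. So $\QCSP(\cA)$ is in co-NP.
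\end{proof}

\begin{example}\label{ex}
Let $\cA$ have the relations $T=A^2\setminus\{(0,1)\}$ and
\[
M(u,v,y):=(u=v=1\to y=1)\wedge(u=v=0\leftrightarrow y=0).
\]
Both are preserved by $\sqcap$, and $M$ is total with least function $\sqcap$. Two trees of $M$-atoms joined by $T$ define the complement of the single tuple with $N$ zeros followed by $N$ ones. For large $N$, a surjective operation with no dominating coordinate violates this relation, so $\cA$ is dominated. Permuting coordinates shows that a generating set of $A^{2N}$ must contain all $\binom{2N}{N}$ such tuples, so $\Pol(\cA)$ has the EGP.

The following operations, whose value is $\bot$ in all unlisted cases, belong to $\DD$:
\[
\begin{array}{lll}
q_1(x,w): & 0\text{ if }x=w=0, & 1\text{ if }x=1;\\
q_2(x,w): & 0\text{ if }x=0, & 1\text{ if }x=1\text{ and }w=0;\\
q_3(x,x',w): & 0\text{ if }x=0, & 1\text{ if }x=1\text{ and }(x'=1\text{ or }w\ne0).
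\end{array}
\]
Let $f$ be a least function. Then $f(q(\bar a,\bar b,\dots))\sle q(f(\bar a),f(\bar b),\dots)$ for every $q\in\DD$. For Boolean $\bar b\le\bar a$ we have $q_1(\bar a,\bar b)=\bar a$, so the Boolean zeros of $f$ form a downward closed set.

Now suppose $f(\bar a)=f(\bar b)=1$, and put $\bar w=\bar a\wedge\neg\bar b$. From $q_2(\bar b,\bar w)=\bar b$ we get $f(\bar w)=0$. From $q_3(\bar a,\bar a\wedge\bar b,\bar w)=\bar a$ we then get $f(\bar a\wedge\bar b)=1$. So $\wedge$ preserves $\Lambda$, and $\QCSP(\cA)$ is in P by Proposition~\ref{prop:P}.

With constants added, $M(1,x,y)$ forces $y=1$ exactly when $x=1$, and always allows $y=1$. The formula $\exists v\,M(0,x,v)\wedge M(y,x,v)$ does the same for $0$. Conjoining three copies with a common $y$ gives the fact sets $\{1\}^\vee$ and $\{0\}^\vee$. The QCSP is then co-NP-hard by Proposition~\ref{prop:hard}.
\end{example}

\section{Conclusion}

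On three elements, the QCSP has the same four complexities with and without constants, although an individual language may change class when constants are added. In the semilattice case, our criterion for tractability is expressed through fact sets, whereas that of \cite{ZM} lists polymorphisms.

\begin{question}
Can the tractable languages in Theorem~\ref{thm:cases}(iii) be described by a short list of polymorphisms?
\end{question}

\noindent Our proof relies on there being just two defined values, which makes the fact sets Boolean.

\begin{question}
On each fixed larger domain, do languages without constants realise the same complexities as languages with all constants?
\end{question}

\end{document}
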